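\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\setlist[enumerate]{label={\arabic*)}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\pa}{\mathfrak{pa}}
\newcommand{\nm}{\operatorname{nm}}
\newcommand{\mult}{\operatorname{mult}}
\title{Additive Graphical Models for Counts\\ beyond Decomposable Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gaussian graphical models exist on every graph and are closed under convolution. The graph negative multinomial and graph multinomial laws are also closed under convolution, but were constructed as Markov random fields only on decomposable graphs. We determine how far such constructions can go. Our main result concerns superpositions of independent negative binomial streams of clusters. The cluster laws are arbitrary, except that each vertex can be hit alone. Such a family is Markov with respect to a given graph if and only if it is generated by an acyclic branching network adapted to that graph. Its members are therefore Bayesian networks, and the minimal graphs that occur are exactly the moralizations of directed acyclic graphs.

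We also study the convolution powers of a single count distribution. If two of them are Markov and each edge carries a two-body interaction, then the graph is decomposable. If all of them are pairwise Markov random fields, then the graph is a forest and the law has an explicit branching form. Finally, we show that negative multinomial clique marginals have a Markov completion on every graph, while multinomial ones always have one only on perfect graphs.
\end{abstract}

\section{Introduction}

A count is a total over some exposure, such as a period of time, an area or a number of trials. It is therefore natural to ask that a parametric model for counts be additive, that is, closed under convolution. If it is a graphical model, its conditional independences should hold at every exposure. For Gaussian vectors both requirements can be met on any graph.

For counts, Danielewska, Ko{\l}odziejek, Weso{\l}owski and Zeng \cite{DKWZ} met them on decomposable graphs, with the graph negative multinomial law $\nm_G$ and the graph multinomial law $\mult_G$. They observed that their formulas lose the Markov property on the cycle of length four, and left the non-decomposable case open. The problem is raised again in \cite{DK}. The failure of one formula does not exclude other constructions, so we ask which graphs carry \emph{some} additive Markov model for counts, and what these models are.

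Our results are the following.
\begin{enumerate}
\item We consider \emph{cluster models}: finitely many independent sources emit negative binomial numbers of clusters, each source has an arbitrary cluster law on $\N^V$, and the total is observed. Common-shock, thinning and multitype branching constructions are of this kind, and so is $\nm_G$ for every graph $G$. Assuming only that each vertex can be hit alone, we classify the $G$-Markov cluster models for every graph $G$ (Theorem \ref{thm:main}). They are the acyclic branching networks adapted to $G$. No order of the vertices is assumed. It is produced by the Markov property.

\item The minimal graphs of cluster models are exactly the moralizations of directed acyclic graphs (Corollary \ref{cor:moral}). This class is strictly larger than that of decomposable graphs, and each of its members carries a model with an explicit conjugate prior. It contains no cycle of length at least four and no square grid.

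\item For an arbitrary count law that charges $0$ and the unit vectors, the Markov property at two different exposures forces decomposability, provided each edge carries a two-body interaction (Theorem \ref{thm:two}). Under the same proviso, we classify the laws that are pairwise Markov random fields at all exposures (Theorem \ref{thm:pair}).

\item If additivity is dropped, one may prescribe the clique marginals instead, as proposed in \cite{DK}. We settle the existence of such models in the negative multinomial case, and identify the graphs on which they always exist in the multinomial case (Proposition \ref{prop:completion}).
\end{enumerate}
The hypotheses in 1) and 3) are different, and we do not have a common generalization. For the convolution powers of a single law, without the proviso on edges, we describe only conditional independence given one vertex.

Let us recall the closest earlier work. For processes indexed by time, additivity in the initial state leads to branching processes with immigration and to affine processes \cite{KW,DFS}. There the order is given in advance. Poisson cluster processes satisfy a weakened Markov property but, in general, not the usual one \cite{BLM}. That aggregation can destroy conditional independence was pointed out in \cite{CGSS}, and sufficient conditions for its survival are given there and in \cite{FGZ}. Restrictions on the graph are known for particular families. Convolution splitting distributions have complete or empty graphs \cite{PF}, and the inverse of the independence polynomial is a Horn hypergeometric series only for decomposable graphs \cite{RV}. Markov random fields on trees with Poisson marginals were constructed by thinning in \cite{CCM}.

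The paper is organized as follows. Section \ref{sec:def} fixes notation. Cluster models are introduced and classified in Section \ref{sec:cluster}. Section \ref{sec:powers} deals with convolution powers of a single law, and Section \ref{sec:completion} with completions of clique marginals. The proofs are given in Section \ref{sec:proofs}.

\section{Definitions and notations}\label{sec:def}

\subsection{Graph theoretic notions}
Graphs $G=(V,E)$ are finite and simple. A vertex is simplicial if its neighbors form a clique. A graph is decomposable if it has no induced cycle of length at least four.

For a directed acyclic graph (DAG) $\mathcal G$ we write $\pa(v)$ for the set of parents of $v$. The \emph{moralization} of $\mathcal G$ is the smallest undirected graph in which every set $\{v\}\cup\pa(v)$ is a clique. Every decomposable graph is a moralization. Every moralization has a simplicial vertex, namely any sink of the DAG.

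\subsection{Graph Markov distributions}
Let $\N=\{0,1,\ldots\}$, and let $e_v$ be the unit vectors of $\N^V$. The law $\mu$ of a random vector $N\in\N^V$ is \emph{$G$-Markov} if $N_A$ and $N_{A'}$ are conditionally independent given $N_S$ whenever $S$ separates $A$ from $A'$ in $G$. A law that is a product of functions of cliques is $G$-Markov \cite{Lau}. If $\mu$ is $G$-Markov, and $a,a'\in\N^V$ have disjoint supports joined by no edge, then
\begin{equation}\label{eq:markov}
\mu(n+a+a')\,\mu(n)=\mu(n+a)\,\mu(n+a'),\qquad n\in\N^V.
\end{equation}
We call $\mu$ \emph{regular} if $\mu(0)>0$ and $\mu(e_v)>0$ for all $v\in V$.

\subsection{Generating functions}
We write $x^n=\prod_v x_v^{n_v}$, $n!=\prod_v n_v!$ and $|n|=\sum_v n_v$. Products of vectors are taken coordinatewise, and $[x^n]F$ is the coefficient of $x^n$ in a power series $F$. The probability generating function (pgf) of $\mu$ is $\sum_n\mu(n)x^n$. The negative binomial law $\operatorname{nb}(r,p)$, with $r>0$ and $p\in(0,1)$, has the pgf $\big((1-p)/(1-py)\big)^r$.

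For $A\subset V$ let $\Delta_A(x)=\sum_I(-1)^{|I|}\prod_{v\in I}x_v$, where $I$ runs over the independent subsets of $A$, and let $\delta_V(x)=\Delta_V(-x)$. The laws $\nm_G(r,\xi)$ and $\mult_G(r,\xi)$ of \cite{DKWZ} have the pgfs
\[
\left(\frac{\Delta_V(\xi)}{\Delta_V(\xi x)}\right)^{r}
\qquad\text{and}\qquad
\left(\frac{\delta_V(\xi x)}{\delta_V(\xi)}\right)^{r},\qquad \xi\in(0,\infty)^V.
\]
In the first case $r>0$ and $\Delta_A(\xi)>0$ for all $A\subset V$. In the second case $r$ is a positive integer. We use these definitions for every graph.

\section{Cluster models and branching networks}\label{sec:cluster}

\subsection{Definitions}

\begin{Definition}\label{def:cluster}
A \emph{cluster model} is a finite family $\kappa=(\kappa_\ell)_{\ell\in L}$ of pgfs of laws on $\N^V\setminus\{0\}$. The elements of $L$ are called \emph{sources}. Given independent random variables $\varepsilon_\ell\in\N$, called \emph{inputs}, source $\ell$ emits $\varepsilon_\ell$ independent clusters with pgf $\kappa_\ell$, and $N$ is the sum of all clusters. We write $\mu_{r,p}$ for the law of $N$ when $\varepsilon_\ell\sim\operatorname{nb}(r_\ell,p_\ell)$. The model is \emph{regular} if for each $v\in V$ some source emits the cluster $e_v$ with positive probability.
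\end{Definition}

If $\varepsilon_\ell$ has the pgf $g_\ell$, then $N$ has the pgf $\prod_\ell g_\ell(\kappa_\ell(x))$. In particular $\mu_{r,p}*\mu_{r',p}=\mu_{r+r',p}$. The model is regular if and only if the laws $\mu_{r,p}$ are regular, and then they are strictly positive.

\begin{Example}
For every graph, $\nm_G(r,\xi)$ belongs to a regular cluster model with $L=V$. Order the vertices, let $W_v=\{u:u\le v\}$, and let $W'_v$ consist of the vertices $u<v$ not adjacent to $v$. Put
\[
U_v=1-\frac{\Delta_{W_v}}{\Delta_{W_v\setminus\{v\}}}=x_v\,\frac{\Delta_{W_v'}}{\Delta_{W_v\setminus\{v\}}},
\qquad\text{so that}\qquad \Delta_V^{-r}=\prod_{v\in V}(1-U_v)^{-r}.
\]
The ratio multiplying $x_v$ is a product of factors $(1-U)^{-1}$, where $U$ is a series of the same kind for a smaller graph. By induction, $U_v$ has nonnegative coefficients and converges at $\xi$ to a number in $(0,1)$; see also \cite{SS}. Now take $\kappa_v(x)=U_v(\xi x)/U_v(\xi)$, $p_v=U_v(\xi)$ and $r_v=r$.
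\end{Example}

\begin{Definition}\label{def:network}
A \emph{branching network} consists of
\begin{enumerate}
\item a partition of $V$ into \emph{blocks} $B$, and a partition of $L$ into sets $L_B$ indexed by the blocks;
\item for each $\ell\in L_B$, a pgf $\gamma_\ell$ in the variables $x_B$;
\item for each block $B$ and each $u\notin B$, a pgf $f_{uB}$ in the variables $x_B$.
\end{enumerate}
For $v\in B$ and $u\notin B$ we draw an arrow $u\to v$ if $f_{uB}$ depends on $x_v$. These arrows are required to form a DAG. The \emph{family} of the block $B$ is
\[
T_B=B\cup\{u\notin B: f_{uB}\ne1\}.
\]
The network \emph{generates} the cluster model $\kappa$ if
\begin{equation}\label{eq:generate}
\kappa_\ell=\gamma_\ell(w_B)\quad(\ell\in L_B),\qquad\text{where}\qquad w_u=x_u\prod_{B\not\ni u}f_{uB}(w_B).
\end{equation}
\end{Definition}

By acyclicity, the second equation in \eqref{eq:generate} defines the series $w_u(x)$ recursively. In words, a source places a batch of individuals in its own block. Each individual at $u$ then places independent batches of offspring in the other blocks, and so on. The dependence inside a batch is arbitrary.

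\subsection{Classification}

\begin{Theorem}\label{thm:main}
Let $\kappa$ be a regular cluster model and let $G$ be any graph on $V$. The following conditions are equivalent.
\begin{enumerate}
\item The law $\mu_{r,p}$ is $G$-Markov for a set of parameters $(r,p)$ of positive Lebesgue measure.
\item The law of $N$ is $G$-Markov for all independent inputs.
\item The model is generated by a branching network in which every family $T_B$ is a clique of $G$.
\end{enumerate}
In this case, for inputs with pgfs $g_\ell$,
\begin{equation}\label{eq:law}
\P(N=n)=\prod_B\,[x_B^{n_B}]\Big(\prod_{\ell\in L_B}g_\ell(\gamma_\ell)\prod_{u\notin B}f_{uB}^{\,n_u}\Big).
\end{equation}
\end{Theorem}

Formula \eqref{eq:law} has the shape of the district factorization of Tian and Pearl \cite{TP}. The point of the theorem is that the districts, the acyclic order and the branching form of the factors all follow from the undirected Markov property.

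\begin{Corollary}\label{cor:moral}
Let $\kappa$ be a regular cluster model.
\begin{enumerate}
\item There is a smallest graph $G_\kappa$ for which the conditions of Theorem \ref{thm:main} hold.
\item There is a DAG with moralization $G_\kappa$ such that $\mu_{r,p}(n)=\prod_v\P(N_v=n_v\mid N_{\pa(v)}=n_{\pa(v)})$ for all $(r,p)$. Conversely, the moralization of any DAG equals $G_\kappa$ for some regular cluster model.
\item If $G_\kappa$ has no triangle, then it is a forest.
\item If the family $\kappa$ is invariant under a transitive group of permutations of $V$, then $G_\kappa$ is a disjoint union of complete graphs.
\end{enumerate}
\end{Corollary}

Thus a model that is Markov on a square grid uses only a forest of its edges. For a translation invariant model on a discrete torus, $G_\kappa$ is complete as soon as it is connected.

\begin{Example}[Bayesian models on moralizations]\label{ex:dag}
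Let $\mathcal G$ be any DAG and let $q\in(0,1)^V$. Take $L=V$, singleton blocks and $\gamma_v=x_v$. Put $f_{u\{v\}}=(1-q_v)/(1-q_vx_v)$ if $u\in\pa(v)$, and $f_{u\{v\}}=1$ otherwise. For $p=q$, formula \eqref{eq:law} becomes
\[
\P(N=n)=\prod_{v\in V}\binom{n_v+r_v+|n_{\pa(v)}|-1}{n_v}\,q_v^{n_v}(1-q_v)^{r_v+|n_{\pa(v)}|}.
\]
Independent beta priors on the $q_v$, with parameters $(\alpha_v,\beta_v)$, are conjugate. An observation $n$ updates them to $(\alpha_v+n_v,\ \beta_v+r_v+|n_{\pa(v)}|)$.

If all parent sets are complete in $\mathcal G$, $r_v=r$ and $\beta_v=\beta+|\alpha_{\pa(v)}|$, this is the law $\nm_G$ with the graph Dirichlet prior of \cite{DKWZ}. For the DAG with arrows $1\to2\to3\to4\to5$ and $1\to5$, the moralization contains the induced cycle $1,2,3,4$ and is not decomposable.
\end{Example}

\begin{Remark}[Feedback]
Real-valued models behave differently. The linear system $X_v=a_vX_{v-1}+\varepsilon_v$ on a directed cycle has a constant Jacobian. If $\prod_va_v\neq1$, it is therefore Markov on the undirected cycle for all independent inputs with densities; see \cite{Sp}. For counts, the Jacobian is replaced by the determinant in Good's formula \cite{Good}, which depends on the observation. For instance, take Poisson$(\theta_v)$ inputs and Poisson$(a_v)$ offspring from $v-1$ to $v$, with $\prod_va_v<1$. Then
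\[
\P(N=n)=\Big(1-\prod_v\frac{a_vn_v}{\lambda_v}\Big)\prod_v\frac{e^{-\lambda_v}\lambda_v^{n_v}}{n_v!},\qquad \lambda_v=\theta_v+a_vn_{v-1},
\]
and the first factor couples all vertices.
\end{Remark}

\begin{Remark}[The hypotheses are needed]\label{rem:needed}
The equations
\[
\varepsilon_1=2N_1-N_2,\quad \varepsilon_2=N_2-N_3,\quad \varepsilon_3=N_3-N_4,\quad \varepsilon_4=N_4-N_1
\]
define a cluster model with the deterministic clusters $(1,1,1,1)$, $(1,2,1,1)$, $(1,2,2,1)$, $(1,2,2,2)$. It is not regular, and its minimal graph is the cycle of length four.

Also, Poisson inputs alone do not suffice in condition 1). A model with one source has one block, so condition 3) forces $G$ to be complete. But for decomposable $G$, the $G$-Markov laws $\nm_G(r,\xi)$, $r>0$, are compound Poisson with a single cluster law. This leads to the question of the next section.
\end{Remark}

\section{Markov properties of convolution powers}\label{sec:powers}

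Now let $\mu$ be any regular law on $\N^V$, with pgf $P$. We make no assumption on moments or on infinite divisibility. We write $\mu^{*r}$ for the law with pgf $P^r$, for any $r>0$ for which it exists.

\begin{Definition}
An edge $\{u,v\}$ is \emph{active} for $\mu$ if $\mu(0)\,\mu(e_u+e_v)\ne\mu(e_u)\,\mu(e_v)$.
\end{Definition}

\subsection{Decomposability}

\begin{Theorem}\label{thm:two}
Let $\mu$ be regular, and suppose that $\mu^{*r}$ is $G$-Markov for two different values of $r$. Then every induced cycle of $G$ of length at least four contains an edge that is not active. In particular, if all edges are active, then $G$ is decomposable.
\end{Theorem}

All edges are active for $\nm_G$ and $\mult_G$, and these laws are Markov on decomposable graphs \cite{DKWZ}. Hence decomposable graphs are exactly those that carry a regular additive Markov model with all edges active.

Neither hypothesis of the theorem can be dropped. The hard-core law $\mult_G(1,\xi)$ is Markov on every graph. In the non-decomposable model of Example \ref{ex:dag}, the edge $\{1,4\}$ is not active.

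\subsection{Cut vertices and pairwise models}

\begin{Proposition}\label{prop:cut}
Let $\mu$ be regular, let $V$ be the disjoint union of $S$, $\{u\}$ and $S'$, and write $P=P(s,y,s')$ accordingly. Then $N_S$ and $N_{S'}$ are conditionally independent given $N_u$ under $\mu^{*r}$ for every positive integer $r$ if and only if, possibly after exchanging $S$ and $S'$, there are formal power series $f,g$ with
\[
P(s,y,s')=g(s)\,P(0,yf(s),s').
\]
\end{Proposition}

A law is a \emph{pairwise field} on $G$ if it is a product of nonnegative functions $\psi_e(n_e)$ of the edges $e\in E$. In the next result it is enough to treat connected graphs.

\begin{Theorem}\label{thm:pair}
Let $G$ be connected with at least one edge, and let $\mu$ be regular with all edges active. Then $\mu^{*r}$ is a pairwise field on $G$ for every positive integer $r$ if and only if $G$ is a tree and the following holds. There are an edge $e_0$, a bivariate power series $P_0$ and univariate power series $f_v,g_v$ such that, with the other edges directed away from $e_0$,
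\begin{equation}\label{eq:tree}
\mu^{*r}(n)=\big([x^{n_{e_0}}]P_0^{\,r}\big)\prod_{u\to v}[y^{n_v}]\,g_v(y)^rf_v(y)^{n_u}
\end{equation}
for $r=1$. In that case \eqref{eq:tree} holds for all positive integers $r$.
\end{Theorem}

So one edge is unrestricted, and the rest of the tree evolves by branching with immigration. The series $f_v$ may have negative coefficients. For $\mult_G$ one has $g_v(y)=1+\xi_vy$ and $f_v=1/g_v$.

\section{Completions of clique marginals}\label{sec:completion}

A \emph{completion} of a family of laws indexed by the cliques $C$ of $G$ is a law on $\N^V$ having them as marginals. We consider the negative multinomial and multinomial families, with pgfs
\[
\Big(1+\sum_{v\in C}m_v(1-x_v)\Big)^{-r}\qquad\text{and}\qquad\Big(1-\sum_{v\in C}p_v(1-x_v)\Big)^{r}.
\]
In the first, $r>0$ and $m\in(0,\infty)^V$. In the second, $r$ is a positive integer and $p$ lies in
\[
\operatorname{QSTAB}(G)=\{p\ge0:\ |p_C|\le1\text{ for all cliques }C\}.
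\]

Let $\operatorname{STAB}(G)$ be the convex hull of the indicators of independent sets. The theta body $\operatorname{TH}(G)$ is the set of $p$ for which some positive semidefinite matrix $Y$, indexed by $\{0\}\cup V$, satisfies $Y_{00}=1$, $Y_{0v}=Y_{vv}=p_v$, and $Y_{uv}=0$ for all edges $\{u,v\}$. It is known \cite{GLS,LS} that $\operatorname{STAB}\subset\operatorname{TH}\subset\operatorname{QSTAB}$, that the three sets coincide for perfect graphs, and that $\operatorname{TH}\ne\operatorname{QSTAB}$ for all other graphs.

\begin{Proposition}\label{prop:completion}
Let $G$ be any graph.
\begin{enumerate}
\item The negative multinomial family has a unique completion of maximal entropy. It is strictly positive and $G$-Markov.
\item The multinomial family has a $G$-Markov completion if $p\in\operatorname{STAB}(G)$, and has no completion if $p\notin\operatorname{TH}(G)$. Hence, for any fixed $r$, it has a $G$-Markov completion for all $p\in\operatorname{QSTAB}(G)$ if and only if $G$ is perfect.
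\end{enumerate}
\end{Proposition}

The entropy argument is classical \cite{Cs}, and the covariance obstruction in 2) is the idea behind macroscopic locality \cite{NW}. We do not address uniqueness among all Markov completions, nor their computation.

\section{Proofs}\label{sec:proofs}

\subsection{Proofs from Section \ref{sec:cluster}}

The first lemma is the triangular case of Good's formula \cite{Good}.

\begin{Lemma}\label{lem:good}
Let $V=\{1,\ldots,d\}$, let $F_u$ be a power series in $w_{u+1},\ldots,w_d$, and define $w(x)$ by $w_u=x_uF_u(w)$. Then, for every power series $\Phi$,
\[
[x^n]\,\Phi(w(x))=[w^n]\,\Phi(w)\prod_uF_u(w)^{n_u}.
\]
\end{Lemma}
\begin{proof}
The series $w_2(x),\ldots,w_d(x)$ do not involve $x_1$. Hence $[x_1^{n_1}]\Phi(w(x))$ is the series $F_1^{n_1}\,[w_1^{n_1}]\Phi$ evaluated at $w_2(x),\ldots,w_d(x)$. No $F_u$ involves $w_1$, so the claim follows by induction on $d$.
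\end{proof}

The second lemma says that the negative binomial laws satisfy no homogeneous quadratic relation. We write $(r)^{(k)}=r(r+1)\cdots(r+k-1)$.

\begin{Lemma}\label{lem:quadric}
The polynomials $(r)^{(j)}(r)^{(k)}p^{\,j+k}$, $0\le j\le k$, in the variables $r,p$ are linearly independent.
\end{Lemma}
\begin{proof}
It suffices to consider a relation with $j+k$ fixed. Take the smallest $k$ that occurs in it and put $r=-k$. All terms with a larger $k$ vanish, while $(-k)^{(j)}(-k)^{(k)}\ne0$ because $j\le k$.
\end{proof}

Fix a regular cluster model. For indeterminates $g=(g_{\ell,k})_{\ell\in L,\,k\in\N}$ and $t=(t_\ell)_{\ell\in L}$, put
\[
c_n(g)=\sum_{\sigma\in\N^L}\big([x^n]\kappa^\sigma\big)\prod_{\ell}g_{\ell,\sigma_\ell},
\qquad
C_n(t)=[x^n]\,e^{t\cdot\kappa(x)}=\sum_{\sigma\in\N^L}\big([x^n]\kappa^\sigma\big)\frac{t^\sigma}{\sigma!}.
\]
Both sums are finite, since $\kappa_\ell(0)=0$. If $g_{\ell,k}=\P(\varepsilon_\ell=k)$, then $c_n(g)=\P(N=n)$.

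The polynomial $c_n$ is \emph{multilinear}: it is homogeneous of degree one in each group $(g_{\ell,k})_{k\in\N}$. The correspondence $\prod_\ell g_{\ell,\sigma_\ell}\leftrightarrow t^\sigma/\sigma!$ identifies multilinear forms with polynomials in $t$. It respects products of factors that involve disjoint sets of sources.

Let $\lambda_v(t)=\sum_\ell t_\ell\,[x_v]\kappa_\ell$. By regularity, this linear form is not zero. The polynomial $C_n$ has degree $|n|$ and top homogeneous part $\lambda^n/n!$. It is positive on $(0,\infty)^L$, and $C_n(0)=0$ for $n\ne0$.

\begin{Lemma}\label{lem:generic}
Consider the rational functions of $t$
\[
\partial_\ell\partial_{\ell'}\log C_n\qquad\text{and}\qquad \partial_\ell\log(C_{n+e_u}/C_n),\qquad \ell,\ell'\in L,\ u\in V.
\]
There is $n^*\in\N^V$ such that each of them that is nonzero for some $n$ is nonzero for $n=n^*$.
\end{Lemma}
\begin{proof}
Write $e^{t\cdot\kappa}=e^{\lambda\cdot x}\sum_\beta Q_\beta(t)x^\beta$. The series $t\cdot\kappa-\lambda\cdot x$ has no terms of degree below two in $x$, so $\deg Q_\beta\le|\beta|/2$. With $(n)_\beta=\prod_vn_v(n_v-1)\cdots(n_v-\beta_v+1)$ we get
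\[
C_n(st)=s^{|n|}\frac{\lambda^n}{n!}\sum_\beta(n)_\beta\,\lambda^{-\beta}s^{-|\beta|}Q_\beta(st)
=s^{|n|}\frac{\lambda^n}{n!}\Big(1+\sum_{k\ge1}s^{-k}A_k(n,t)\Big).
\]
Only terms with $|\beta|\le2k$ contribute to $A_k$. Thus $A_k$ is a polynomial in $n$ with coefficients in the field $\R(t)$.

Now take the logarithm and differentiate in $t$. Each function in the statement, evaluated at $st$, has an expansion in powers of $1/s$ whose coefficients are polynomials in $n$ over $\R(t)$. If the function is nonzero for some $n$, one of these polynomials is nonzero. There are finitely many functions, so we can choose $n^*$ at which none of the selected polynomials vanishes.
\end{proof}

The next result attaches a network to every regular cluster model, with no reference to a graph.

\begin{Proposition}\label{prop:canonical}
Every regular cluster model is generated by a branching network with the following properties. For all $n$ there is a factorization $c_n=\prod_Bc_{n,B}$, where $c_{n,B}$ is a nonzero multilinear form in the sources of $L_B$. Moreover, for every block $B$:
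\begin{enumerate}
\item the polynomial $c_{n^*,B}$ is irreducible;
\item for every $u\in T_B$, the form $c_{n^*+e_u,B}$ is not proportional to $c_{n^*,B}$.
\end{enumerate}
\end{Proposition}

\begin{proof}
\emph{Step 1: the blocks.} Join two different sources $\ell,\ell'$ if $\partial_\ell\partial_{\ell'}\log C_n\ne0$ for some $n$. Call the connected components of the resulting graph \emph{classes}. For each $n$, the function $\log C_n$ on $(0,\infty)^L$ is a sum of functions of the separate classes. Hence $C_n$ is a product of polynomials in the separate classes of variables.

For $n=e_v$ this shows that the linear form $\lambda_v$ involves only one class. To each class we attach the set $B$ of those $v$ for which $\lambda_v$ involves it. The top homogeneous parts of the factors of $C_n$ multiply to $\lambda^n/n!$, so the factor of that class has degree $|n_B|$. The set $B$ is not empty. Otherwise no $C_n$ would depend on the class, whereas the linear part of $C_n$ is $\sum_\ell t_\ell[x^n]\kappa_\ell$ and every $\kappa_\ell$ is nonzero.

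The sets $B$ thus partition $V$, and we denote the classes by $L_B$. We can normalize the factors so that
\begin{equation}\label{eq:factor}
C_n(t)=\prod_BC_{n,B}(t_{L_B}),\qquad C_{n,B}\text{ has top homogeneous part }\prod_{v\in B}\frac{\lambda_v^{n_v}}{n_v!}.
\end{equation}
Let $c_{n,B}$ be the multilinear form corresponding to $C_{n,B}$. Then $c_n=\prod_Bc_{n,B}$.

\emph{Step 2: the factors have branching form.} Fix $B$. Write $x=(x_B,x')$, $n=(n_B,n')$ and $t=(t_{L_B},t')$. If $n'=0$, then $C_n$ does not depend on $t'$, by \eqref{eq:factor}. Looking at its linear part, we find that
\[
\kappa_\ell(x_B,0)=0\qquad\text{for }\ell\notin L_B.
\]
In $t\cdot\kappa(x)$, set all entries of $t'$ equal to $s$, replace $x'$ by $x'/s$, and let $s\to\infty$. By the last display, the coefficientwise limit exists and equals
\[
\sum_{\ell\in L_B}t_\ell\,\tilde\gamma_\ell(x_B)+\sum_{u\notin B}\lambda_u(\mathbf 1)\,x_u\,\tilde f_{uB}(x_B),
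\]
where
\[
\tilde\gamma_\ell(x_B)=\kappa_\ell(x_B,0),\qquad
\tilde f_{uB}(x_B)=\frac1{\lambda_u(\mathbf 1)}\sum_{\ell\notin L_B}\frac{\partial\kappa_\ell}{\partial x_u}(x_B,0).
\]
These series have nonnegative coefficients. Also $\tilde f_{uB}(0)=1$, since $\lambda_u$ involves only $t'$.

Exponentiating and extracting the coefficient of $x^n$ gives the limit of $s^{-|n'|}C_n(t_{L_B},s\mathbf 1)$. By \eqref{eq:factor}, the same limit equals $C_{n,B}\prod_{u\notin B}\lambda_u(\mathbf 1)^{n_u}/n_u!$. Comparing the two expressions, we obtain
\begin{equation}\label{eq:branch}
C_{n,B}=[x_B^{n_B}]\ \exp\Big(\sum_{\ell\in L_B}t_\ell\tilde\gamma_\ell\Big)\prod_{u\notin B}\tilde f_{uB}^{\,n_u}.
\end{equation}

\emph{Step 3: acyclicity.} Let $B(v)$ be the block of $v$. For $u\notin B(v)$, draw $u\to v$ if $\tilde f_{uB(v)}$ involves $x_v$. Suppose that $u_1\to\cdots\to u_k\to u_{k+1}=u_1$ is a cycle through $k$ distinct vertices. Choose a monomial $x^{\beta_j}$ of $\tilde f_{u_jB(u_{j+1})}$ that contains $x_{u_{j+1}}$, and put $n=\beta_1+\cdots+\beta_k$. Then $n_{u_j}\ge1$ for every $j$.

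For each block $B$, the vector $n_B$ is the sum of the $\beta_j$ with $u_{j+1}\in B$. For each such $j$, the product in \eqref{eq:branch} contains the factor $\tilde f_{u_jB}$. All factors have nonnegative coefficients and constant term $1$, so $C_{n,B}(0)>0$. Hence $C_n(0)>0$, which is impossible because $n\ne0$.

\emph{Step 4: the network generates the model.} By Step 3 we can define series $\tilde w_u(x)$, with nonnegative coefficients, by $\tilde w_u=x_u\prod_{B\not\ni u}\tilde f_{uB}(\tilde w_B)$. Lemma \ref{lem:good}, together with \eqref{eq:factor} and \eqref{eq:branch}, gives
\[
e^{t\cdot\kappa(x)}=\exp\Big(\sum_B\sum_{\ell\in L_B}t_\ell\,\tilde\gamma_\ell(\tilde w_B(x))\Big).
\]
Thus $\kappa_\ell=\tilde\gamma_\ell(\tilde w_B)$ for $\ell\in L_B$.

It remains to normalize. Let $\omega_u=\tilde w_u(\mathbf 1)\in[1,\infty]$. For a source $\ell$ with $[x_u]\kappa_\ell>0$ we have $1=\kappa_\ell(\mathbf 1)\ge\omega_u\,[x_u]\kappa_\ell$, so $\omega_u$ is finite. By monotone convergence, $\prod_{B\not\ni u}\tilde f_{uB}(\omega_B)=\omega_u$ and $\tilde\gamma_\ell(\omega_B)=1$. Therefore
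\[
\gamma_\ell(x_B)=\tilde\gamma_\ell(\omega_Bx_B)\qquad\text{and}\qquad f_{uB}(x_B)=\frac{\tilde f_{uB}(\omega_Bx_B)}{\tilde f_{uB}(\omega_B)}
\]
are pgfs, and \eqref{eq:generate} holds with $w_u=\tilde w_u/\omega_u$.

\emph{Step 5: properties 1) and 2).} Suppose that $c_{n^*,B}$ is a product of two nonconstant polynomials. Each factor is homogeneous in every group of variables, and in every group the two degrees add up to one. So the factors are multilinear forms in two complementary nonempty subsets of $L_B$. Then $\partial_\ell\partial_{\ell'}\log C_{n^*}=0$ whenever $\ell$ and $\ell'$ lie in different subsets. By Lemma \ref{lem:generic} the same is true for all $n$, which contradicts the connectedness of $L_B$. This proves 1).

Next we claim that
\begin{equation}\label{eq:family}
u\in T_B\iff C_{n+e_u,B}\text{ is not proportional to }C_{n,B}\text{ for some }n.
\end{equation}
If $u\notin T_B$, the two polynomials are equal, by \eqref{eq:branch}. If $u\in B$, their degrees differ. If $u\in T_B\setminus B$, let $x^\beta$ be a nonconstant monomial of $\tilde f_{uB}$. Then $C_{\beta,B}(0)=0$, whereas $C_{\beta+e_u,B}(0)=[x^\beta]\tilde f_{uB}>0$. This proves \eqref{eq:family}.

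Non-proportionality at $n$ means that $\partial_\ell\log(C_{n+e_u}/C_n)\ne0$ for some $\ell\in L_B$. So 2) follows from Lemma \ref{lem:generic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For any network generating the model, formula \eqref{eq:law} is Lemma \ref{lem:good} with $\Phi=\prod_\ell g_\ell(\gamma_\ell)$. Its factor indexed by $B$ depends only on $n_{T_B}$. Hence 3) implies 2), and 2) trivially implies 1).

Assume 1), and let $i\ne j$ be non-adjacent in $G$. For fixed $n$ put
\[
D(g)=c_{n+e_i+e_j}\,c_n-c_{n+e_i}\,c_{n+e_j}.
\]
This polynomial is homogeneous of degree two in each group $(g_{\ell,k})_k$. By \eqref{eq:markov} and homogeneity, the substitution $g_{\ell,k}=(r_\ell)^{(k)}p_\ell^k/k!$ turns it into a polynomial in $(r,p)$ that vanishes on a set of positive measure, and hence identically. By Lemma \ref{lem:quadric}, applied to each source, the substitution maps the distinct monomials of $D$ to linearly independent polynomials. Therefore $D=0$.

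Take the network of Proposition \ref{prop:canonical} and $n=n^*$. For each block $B$, the irreducible polynomial $c_{n^*,B}$ divides $c_{n^*+e_i}\,c_{n^*+e_j}$. So it divides one of the two factors, say $c_{n^*+e_i}$. The other blocks involve other variables, so it divides $c_{n^*+e_i,B}$. These two forms have the same degree and are therefore proportional. By property 2), $i\notin T_B$.

Thus no family $T_B$ contains two non-adjacent vertices, which is 3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:moral}]
1) Take the network of Proposition \ref{prop:canonical}, and let $G_\kappa$ be the union of the complete graphs on its families. Condition 3) holds for $G_\kappa$. The last proof shows that every graph satisfying condition 1) contains $G_\kappa$.

2) Number the vertices so that all arrows of the network increase. Define a DAG by
\[
\pa(v)=\{u\in T_{B(v)}:u<v\}.
\]
Each set $\{v\}\cup\pa(v)$ lies in a family. If $v$ is the last vertex of $B$, this set is all of $T_B$, because every vertex of $T_B\setminus B$ has an arrow into $B$. So the moralization is $G_\kappa$.

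Sum \eqref{eq:law} over $n_u$, $u>v$, in decreasing order of $u$. Since $f_{uB}$ depends only on variables after $u$, the result is the same formula with $x_u=1$ for $u>v$. When we pass from $v-1$ to $v$, only the factor of the block $B(v)$ changes. It involves only $n_v$ and $n_{\pa(v)}$. This gives the asserted factorization.

Conversely, for the model of Example \ref{ex:dag}, Lemma \ref{lem:good} gives
\[
C_n=\prod_v[x_v^{n_v}]\,e^{t_vx_v}\Big(\frac{1-q_v}{1-q_vx_v}\Big)^{|n_{\pa(v)}|}.
\]
So the classes of Step 1 are singletons, and $T_{\{v\}}=\{v\}\cup\pa(v)$ by \eqref{eq:family}.

3) If a moralization has no triangle, then every vertex of the DAG has at most one parent.

4) The graph $G_\kappa$ is invariant under the group and has a simplicial vertex. Hence all its vertices are simplicial, so it has no induced path on three vertices.
\end{proof}

\subsection{Proofs from Section \ref{sec:powers}}

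Throughout this subsection we divide $P$ by $\mu(0)$, so that $P(0)=1$, and we put $m_n=m_n(r)=[x^n]P^r$. By regularity, $m_n$ is a polynomial in $r$ of degree $|n|$. It is divisible by $r$ if $n\ne0$. If \eqref{eq:markov} holds for $\mu^{*r}$ for all positive integers $r$, then it holds for the polynomials $m_n$.

\begin{proof}[Proof of Theorem \ref{thm:two}]
Let $\pi_v=[x_v]P$. For $A\subset V$ with indicator $1_A$, put $k(A)=[x^{1_A}]\log P\big/\prod_{v\in A}\pi_v$. Then $k(\{v\})=1$, and an edge $e$ is active if and only if $k(e)\ne0$. By the exponential formula,
\[
m_{1_A}(r)=Z_A(1/r)\prod_{v\in A}r\pi_v,\qquad
Z_A(t)=\sum_{\rho}t^{|A|-|\rho|}\prod_{B\in\rho}k(B),
\]
where $\rho$ runs over the partitions of $A$.

Let $\Gamma$ be the vertex set of an induced cycle, with $|\Gamma|\ge4$, and let $t_1\ne t_2$ be the inverses of the two given values of $r$. For $A\subset\Gamma$ put $Y_A(t)=\prod_{e\subset A}(1+k(e)t)$, the product being over edges. We claim that
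\begin{equation}\label{eq:ZY}
Z_A(t)=Y_A(t)\qquad\text{for }t\in\{t_1,t_2\}\text{ and }A\subset\Gamma.
\end{equation}
This is clear for a single vertex and for an edge. For any other nonempty $A$, pick $v\in A$ whose set $S$ of neighbors in $A$ is not all of $A\setminus\{v\}$. By \eqref{eq:markov},
\[
Z_AZ_S=Z_{S\cup\{v\}}Z_{A\setminus\{v\}}.
\]
The set $S$ contains no edge, so $Z_S=1$ by induction, and \eqref{eq:ZY} follows by induction as well.

Next, for nonempty $A\subsetneq\Gamma$ we show that $k(A)=\prod_{e\subset A}k(e)$ if $A$ is an arc, and $k(A)=0$ otherwise. Partitions of $A$ into arcs correspond to subsets of the edges in $A$, so these values would give $Z_A=Y_A$ identically. By induction on $|A|$, the polynomial $Z_A-Y_A$ therefore equals $t^{|A|-1}$ times the difference between $k(A)$ and its claimed value. By \eqref{eq:ZY}, this difference is zero.

Finally, partitions of $\Gamma$ into at least two arcs correspond to sets of edges that omit at least two edges of the cycle. Hence
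\[
Y_\Gamma(t)-Z_\Gamma(t)=t^{|\Gamma|-1}\Big(b+t\prod_{e\subset\Gamma}k(e)\Big)
\]
for some constant $b$. This vanishes at $t_1$ and $t_2$, so $k(e)=0$ for some edge of the cycle.
\end{proof}

Call $S\subset V\setminus\{u\}$ \emph{affine at $u$} if $m_{ke_u+a}/m_{ke_u}$ is a polynomial in $r$ for all $k\in\N$ and all $a$ supported in $S$. Let $P(s,y)$ be the restriction of $P$ to the variables of $S$ and $u$, the others being set to zero. Put
\[
g(s)=P(s,0),\qquad K(y)=\log P(0,y),\qquad f(s)=\frac{[y]\log P(s,y)}{K'(0)}.
\]

\begin{Lemma}\label{lem:affine}
If $S$ is affine at $u$, then $m_{ke_u+a}=m_{ke_u}\,[s^a]g^rf^k$ for all $k$ and $a$. Otherwise there are $a$ and $k_S\ge2$ such that, for all $k\ge k_S$,
\[
m_{ke_u+a}/m_{ke_u}=A_k+R_k.
\]
Here $A_k$ is a polynomial, and $R_k$ is a nonzero rational function vanishing at infinity. The product $m_{ke_u}R_k$ is a polynomial divisible by $r$, and for $k=k_S$ it is a constant multiple of $r$.
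\end{Lemma}
\begin{proof}
By the choice of $f$ and $g$,
\[
\log P(s,y)=\log g(s)+K(yf(s))+\sum_{a\ne0}s^a\eta_a(y),\qquad \eta_a(y)=O(y^2).
\]
If all $\eta_a$ vanish, the first formula holds, and $S$ is affine. Otherwise choose $a$ minimal with $\eta_a\ne0$, and let $k_S$ be the order of $\eta_a$. Then
\[
m_{ke_u+a}=m_{ke_u}[s^a]g^rf^k+r\,[y^k]\big(\eta_ae^{rK}\big).
\]
For $k\ge k_S$, the last term is a polynomial in $r$ of degree exactly $k-k_S+1$, which is less than $k$. This gives the second alternative, and in that case $S$ is not affine.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cut}]
The stated form of $P$ is equivalent to
\begin{equation}\label{eq:cut}
m_{a+ke_u+a'}=m_{ke_u+a'}\,[s^a]g^rf^k
\end{equation}
for all $k$ and all $a,a'$ supported in $S,S'$. This implies the conditional independence.

Conversely, assume the conditional independence, and suppose that neither $S$ nor $S'$ is affine at $u$. Apply Lemma \ref{lem:affine} to both, with, say, $k_S\le k_{S'}=k$. By \eqref{eq:markov},
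\[
m_{a+ke_u+a'}=m_{ke_u}(A_k+R_k)(A_k'+R_k').
\]
The left side is a polynomial divisible by $r$. So are the three terms on the right other than $m_{ke_u}R_kR_k'$. That term is a nonzero constant multiple of $rR_k$. Hence $R_k$ is a polynomial, a contradiction.

So one of the two sets, say $S$, is affine at $u$. Then \eqref{eq:cut} follows from Lemma \ref{lem:affine} and \eqref{eq:markov}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pair}]
Suppose that \eqref{eq:tree} holds for $r=1$. By Lemma \ref{lem:good}, the pgf of $\mu$ is $P_0(w_{e_0})\prod_vg_v(w_v)$, where $w_u=x_u\prod_{u\to v}f_v(w_v)$. Taking powers gives \eqref{eq:tree} for all $r$. Taking absolute values of its factors shows that $\mu^{*r}$ is a pairwise field.

Conversely, suppose that all $\mu^{*r}$ are pairwise fields. By Theorem \ref{thm:two}, $G$ is decomposable. For a triangle $A$, the pairwise form gives $Z_A(1/r)=\prod_{e\subset A}(1+k(e)/r)$ for all integers $r\ge3$. This is impossible, since $Z_A$ has degree at most two and all $k(e)\ne0$. So $G$ is a tree.

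A \emph{branch} at $u$ is a component of $G$ with $u$ removed. Suppose that a branch $S$ is affine at $u$, and let $v\in S$ be the neighbor of $u$. We show that $S\setminus\{v\}$ is affine at $v$. For $a$ supported in $S\setminus\{v\}$, identity \eqref{eq:markov} reads
\[
m_{je_u+ke_v+a}\,m_{ke_v}=m_{je_u+ke_v}\,m_{ke_v+a}.
\]
By Lemma \ref{lem:affine}, this becomes
\[
m_{ke_v}\,[s_v^ks^a]g^rf^j=m_{ke_v+a}\,[s_v^k]g^rf^j,\qquad j\in\N.
\]
Both sides are polynomials in $(r,j)$. The coefficient of $j^k$ in $[s_v^k]g^rf^j$ is $([s_v]f)^k/k!$. It is a nonzero constant, because the edge $\{u,v\}$ is active. Comparing coefficients of $j^k$ shows that $m_{ke_v}$ divides $m_{ke_v+a}$, as claimed.

If $G$ has at least three vertices, take a vertex with at least two branches. The proof of Proposition \ref{prop:cut} shows that one of them is affine there. Iterating the previous paragraph, we reach a leaf $v$ that is affine at its neighbor $u$. By Lemma \ref{lem:affine} and \eqref{eq:markov},
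\[
m_n=m_{n-n_ve_v}\,[y^{n_v}]\,g_v(y)^rf_v(y)^{n_u}.
\]
The polynomials $m_n$ with $n_v=0$ are those of the law $\mu(\,\cdot\mid N_v=0)$. This law satisfies the hypotheses on the tree with $v$ removed. Induction, which ends at a single edge $e_0$, gives \eqref{eq:tree}.
\end{proof}

\subsection{Proof from Section \ref{sec:completion}}

\begin{proof}[Proof of Proposition \ref{prop:completion}]
Suppose that one of the two families has a completion. The set of its completions is convex. It is also compact for pointwise convergence, since the marginals are fixed. The means are fixed too, so on this set the entropy $H$ equals a constant minus the relative entropy with respect to a product of geometric laws. Thus $H$ is finite, upper semicontinuous and strictly concave, and it has a unique maximizer $\pi$.

Let $(A,A',S)$ be a partition of $V$ in which $S$ separates $A$ from $A'$. Every clique lies in $A\cup S$ or in $A'\cup S$. Hence $\pi_{A\cup S}\,\pi_{A'\cup S}/\pi_S$ is again a completion. Its entropy exceeds $H(\pi)$ by the conditional mutual information of $N_A$ and $N_{A'}$ given $N_S$, which must therefore vanish. So $\pi$ is $G$-Markov.

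1) The negative multinomial law $\pi'$ with pgf $(1+\sum_{v\in V}m_v(1-x_v))^{-r}$ is a strictly positive completion. If $\pi(n)=0$ for some $n$, then
\[
H\big((1-\epsilon)\pi+\epsilon\pi'\big)\ge(1-\epsilon)H(\pi)-\epsilon\pi'(n)\log\big(\epsilon\pi'(n)\big)>H(\pi)
\]
for small $\epsilon>0$. Hence $\pi$ is strictly positive.

2) If $p\in\operatorname{STAB}(G)$, take a random independent set that contains each $v$ with probability $p_v$. The sum of $r$ independent copies of its indicator is a completion.

Conversely, let $N$ be distributed according to any completion. The matrix
\[
Y=\begin{pmatrix}1&p^{\top}\\ p&pp^{\top}+\operatorname{Cov}(N)/r\end{pmatrix}
\]
is positive semidefinite. The multinomial marginals give $Y_{vv}=p_v$, and $Y_{uv}=0$ on edges. So $p\in\operatorname{TH}(G)$. The last assertion follows from the facts recalled in Section \ref{sec:completion}.
\end{proof}

\end{document}
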